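\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\a{\alpha}
\def\e{\varepsilon}
\def\G{\Gamma}
\def\l{\lambda}
\def\om{\omega}
\def\Oc{{\mathcal O}}

\title{Gelfand-Zetlin polytopes and Chevalley formula via fundamental weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
Abstract: I give a short proof of Kiritchenko's theorem that the coefficients in the
Chevalley formula for the variety of complete flags are integral distances in the
Gelfand-Zetlin polytope. Both quantities are linear in the highest weight. At a
fundamental weight each of them is $0$ or $1$, and they vanish together because the
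roots of a Borel subgroup span a cone containing no line.}

\bigskip
\section{Introduction}

Let $X$ be the variety of complete flags in $\C^n$, and $T$ the diagonal torus of
$G=SL_n(\C)$. A strictly dominant weight $\l$ determines both a very ample divisor
$H_\l$ on $X$ and a Gelfand-Zetlin polytope $Q_\l$. Kiritchenko \cite{K} showed that
the product of $H_\l$ with a Schubert cycle can be read off from $Q_\l$, much as in
toric geometry. The purpose of this paper is to prove her theorem in a simpler way.

Choose any Borel subgroup $B\supset T$. Its orbits in $X$ are the Schubert cells
$\Oc(v,B)$, which we label by permutations $v\in S_n$. Write $Z_v$ for the class of
the closure of $\Oc(v,B)$. The construction of \cite{K}, recalled in Section
\ref{s.faces}, attaches to this cell a vertex $v_\l$ of $Q_\l$ and a face
$\G(v,B)\ni v_\l$ of the same dimension as the cell. One cell {\em precedes} another
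if it has codimension one in the closure of the other. The face $\G(v,B)$ is called
{\em admissible} if $\G(u,B)\subset\G(v,B)$ whenever $\Oc(u,B)$ precedes $\Oc(v,B)$.

\begin{thm}[{\cite[Theorems 1.1 and 3.4]{K}}]\label{t.main}
If $\G(v,B)$ is admissible, then
$$H_\l Z_v=\sum_u d(v_\l,\G(u,B))\,Z_u,$$
where $d$ is the integral distance and $u$ runs over the permutations for which
$\G(u,B)$ is a facet of $\G(v,B)$. These are exactly the permutations for which
$\Oc(u,B)$ precedes $\Oc(v,B)$.
\end{thm}

The extension to non-admissible faces \cite[Theorem 5.5]{K} is also proved below
(Theorem \ref{t.general}).

As in \cite{K}, the starting point is the classical Chevalley formula, and the task is
to identify its coefficients with distances. The proof in \cite{K} encodes faces by
diagrams and characterizes adjacent simple vertices by a switching operation. Its main
step \cite[Lemma 5.3]{K} compares the diagrams of $\G(u,B)$ and $\G(v,B)$ edge by edge
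to show that $u_\l$ and $v_\l$ are adjacent. This yields the equation of the facet,
and then the distance.

I avoid these steps by moving $\l$ to the walls of the dominant chamber. The weights
of all points of $\G(v,B)$ are obtained from the weight of $v_\l$ by adding
nonnegative combinations of roots of $B$, and this remains true on the walls. Hence
$v_\l$ can reach the facet $\G(u,B)$ only by colliding with $u_\l$, which happens
exactly when the Chevalley coefficient vanishes. For a fundamental weight the distance
and the coefficient are both $0$ or $1$, so they are equal, and linearity finishes the
proof. There is no need to know which equation defines the facet. The adjacency of
$u_\l$ and $v_\l$ becomes a consequence (Remark \ref{r.edge}).

The description of simple vertices used here is due to Kogan \cite{Ko}, and is
reproved in Subsection \ref{ss.vertices}. For strictly dominant $\l$, the property of
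$\G(v,B)$ just mentioned is a form of the Morse-theoretic description in
\cite[Remark 3.1]{K}. The linear dependence of $Q_\l$ on $\l$ is well known (see
\cite{KST} and \cite[Section 1]{KV}), and Makhlin \cite[Section 3]{M} specializes
vertices to singular weights in his work on the Weyl character formula. Schubert cycles
are represented by unions or sums of faces in \cite{Ko,KM,KST}, and Weyl group
translates of Schubert divisors are degenerated to unions of toric divisors in
\cite{HLLL}. I know of no earlier proof of Theorem \ref{t.main} other than the one in
\cite{K}.

The plan is the following. Section \ref{s.prelim} fixes notation and states the
classical facts about Schubert cells that we use. In Section \ref{s.faces}, we define
the faces $\G(v,B)$ and reduce Theorem \ref{t.main} to Proposition \ref{p.distance}.
Section \ref{s.example} illustrates the argument for $SL_3$. Section \ref{s.proof}
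contains the proofs of Proposition \ref{p.distance} and of the formula for arbitrary
faces.

\section{Polytopes, distances and Chevalley formula}\label{s.prelim}

\subsection{Gelfand-Zetlin polytopes}
A {\em pattern} is a real array $x=(x_{i,t})$ with rows $i=0,\ldots,n-1$ and columns
$t=1,\ldots,n-i$. The linear functions
$$x_{i,t}-x_{i-1,t}\quad\mbox{and}\quad x_{i-1,t+1}-x_{i,t}\qquad(i\ge1)$$
will be called {\em slacks}. They compare an entry with its two upper neighbors. For
$\mu=(\mu_1\le\ldots\le\mu_n)$, the Gelfand-Zetlin polytope $Q_\mu$ consists of the
patterns with top row $\mu$ on which all slacks are nonnegative. Patterns with a given
top row form an affine space of dimension $N=n(n-1)/2$.

An integer sequence $\mu$ encodes the dominant weight $\sum_k(\mu_{k+1}-\mu_k)\om_k$,
where $\om_1,\ldots,\om_{n-1}$ are the fundamental weights for the upper-triangular
Borel subgroup $B^+$. We reserve the letter $\l$ for a fixed {\em strictly} increasing
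integer sequence. The sequences
$$\delta^k=(\underbrace{0,\ldots,0}_{k},1,\ldots,1),\qquad k=0,\ldots,n-1,$$
encode $0,\om_1,\ldots,\om_{n-1}$ and form a basis of $\R^n$.

We write weights in the standard orthonormal basis $\e_1,\ldots,\e_n$ of $\R^n$. The
roots are then $\e_i-\e_j$, and vectors that differ by a multiple of $\sum\e_i$ give
the same weight of $T$. Let $r_i(x)$ be the sum of row $i$ of $x$, and put $r_n=0$.
The {\em weight} of $x$ is
$$p(x)=\sum_{i=1}^n(r_i(x)-r_{i-1}(x))\,\e_i.$$

For $v\in S_n$, let $v_\mu$ be the pattern with top row $\mu$ in which row $i$ is
obtained from row $i-1$ by striking out the entry $\mu_{v(i)}$. It lies in $Q_\mu$,
depends linearly on $\mu$, and has weight
\begin{equation}\label{e.weight}
p(v_\mu)=-(\mu_{v(1)},\ldots,\mu_{v(n)}).
\end{equation}
In particular, the $p(v_\l)$ are the $n!$ extremal weights of the irreducible
representation $V_\l$.

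\subsection{Integral distance}
The integral distance $d(x,F)$ from an integral point $x$ to a facet $F$ of $Q_\l$ is
$|f(x)|$, where $f=0$ is a primitive integral equation of $F$. Slacks are primitive. So
if $F$ is cut out by a slack $\ell$ and $x\in Q_\l$, then $d(x,F)=\ell(x)$.

Now let $\G\ni x$ be a face, and let $\Delta$ be a facet of $\G$ passing through a
simple vertex of $Q_\l$ (a vertex lying on exactly $N$ facets). Then $\Delta=\G\cap F$
for a unique facet $F$ of $Q_\l$, and one sets $d(x,\Delta)=d(x,F)$.

\subsection{Schubert cells and Chevalley formula}\label{ss.cells}
Embed $X$ in $\P(V_\l)$ as the orbit of the highest weight line, so that $H_\l$ is the
hyperplane section. The cell $\Oc(v,B)$ is the $B$-orbit of the line of weight
$p(v_\l)$. Denote by $C_B$ the cone of nonnegative linear combinations of the roots of
$B$. Note that $C_B\cap(-C_B)=\{0\}$.

We use three classical facts. They are usually stated for $B^+$, and translation by
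the Weyl group gives them for every $B\supset T$.

\smallskip
(A) The dimension of $\Oc(v,B)$ is the number of roots $\beta$ of $B$ such that
$(p(v_\l),\beta)<0$ \cite[Lemma 2.2]{BGG}.

\smallskip
(B) {\em Ehresmann's criterion.} The cell $\Oc(u,B)$ lies in the closure of $\Oc(v,B)$
if and only if $p(u_\mu)-p(v_\mu)\in C_B$ for $\mu=\delta^1,\ldots,\delta^{n-1}$.
For $B=B^+$, taking partial sums of coordinates in \eqref{e.weight} turns this into
the familiar rank inequalities \cite[Section 10.5]{F}:
$$\#\{i\le m: u(i)\le k\}\ge\#\{i\le m: v(i)\le k\}\quad\mbox{for all }k,m.$$

(C) {\em Chevalley formula} (\cite[Theorem 2.11, Proposition 4.1]{BGG},
\cite[Proposition 4.4]{D}). If $\Oc(u,B)$ precedes $\Oc(v,B)$, then $u=v\circ(i\ j)$
for some $i<j$. Put
$$c(v,u)=|(p(v_\l),\e_i-\e_j)|=|\l_{v(i)}-\l_{v(j)}|.$$
Then $H_\l Z_v=\sum c(v,u)Z_u$, the sum being over the cells that precede $\Oc(v,B)$.

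\section{Faces corresponding to Schubert cells}\label{s.faces}

We recall the construction from \cite[Section 3.2]{K}. The pattern $v_\l$ is the only
point of $Q_\l$ of weight $p(v_\l)$, and it is a simple vertex. Under $p$, its $N$ edges
point along the $N$ roots $\beta$ with $(p(v_\l),\beta)<0$, that is, the roots whose
root spaces act nontrivially on the extremal vector of weight $p(v_\l)$. These
properties of the vertex are checked in Subsection \ref{ss.vertices}.

The face $\G(v,B)$ is spanned by those edges at $v_\l$ that point along roots of $B$.
By (A), it has the same dimension as $\Oc(v,B)$. The following statement
\cite[Proposition 3.3]{K} does not assume admissibility.

\begin{prop}\label{p.distance}
Suppose that $\G(u,B)$ is a facet of $\G(v,B)$. Then $\Oc(u,B)$ precedes $\Oc(v,B)$,
and
$$d(v_\l,\G(u,B))=c(v,u).$$
\end{prop}

The proof is given in Subsection \ref{ss.proof}. Fact (B) is needed only for the first
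assertion, which is left to the reader in \cite{K}.

\begin{proof}[Proof of Theorem \ref{t.main}]
If $\Oc(u,B)$ precedes $\Oc(v,B)$, then by admissibility $\G(u,B)$ is a face of
$\G(v,B)$, and its codimension is one. Proposition \ref{p.distance} gives the converse
and shows that the sum in Theorem \ref{t.main} agrees term by term with the sum in (C).
\end{proof}

\section{Example: degenerations for $SL_3(\C)$}\label{s.example}

Take $\l=(0,a,a+b)$ and $B=B^+$, and write permutations in one-line notation. In the
coordinates $(x,y,z)=(x_{1,1},x_{1,2},x_{2,1})$, the polytope $Q_\l$ is
$$0\le x\le a\le y\le a+b,\qquad x\le z\le y.$$
For $v=231$, the face $\G(v,B)$ is the trapezoid $y=a+b$, and $v_\l$ is its corner
$(x,z)=(0,0)$. The preceding cells are labeled by $u=132$ and $u'=213$. Their vertices
are the corners $(a,a)$ and $(0,a+b)$, and their faces are the sides $x=a$ and $z=y$.
So the trapezoid is admissible, and
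$$H_\l Z_v=aZ_u+(a+b)Z_{u'}.$$

Here is how the proof finds these coefficients. At $(a,b)=(1,0)$ the trapezoid becomes
a triangle. The three corners stay distinct, and both slacks $a-x$ and $y-z$ equal $1$
at the corner of $v$. At $(a,b)=(0,1)$ the trapezoid becomes a segment. The corner of
$v$ merges with that of $u$ but not with that of $u'$, and the two slacks equal $0$ and
$1$. The coefficients are therefore $1\cdot a+0\cdot b$ and $1\cdot a+1\cdot b$.

\section{Degeneration of the faces to fundamental weights}\label{s.proof}

We first write equations for $\G(v,B)$ that make sense for every weakly increasing top
row. Then we prove Proposition \ref{p.distance} and treat non-admissible faces.

\subsection{Simple vertices and their edges}\label{ss.vertices}
Fix $v\in S_n$. In the construction of $v_\mu$, the symbol $\mu_{v(j)}$ occupies one
place in each of the rows $0,\ldots,j-1$. For any pattern $x$, let $y_{i,j}$ be the
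entry of $x$ at this place in row $i$. For $1\le i<j\le n$, put
$$\sigma_{ij}={\rm sign}(v(i)-v(j)),\qquad
\ell_{ij}=\sigma_{ij}(y_{i,j}-y_{i-1,j}),\qquad
\beta_{ij}=\sigma_{ij}(\e_i-\e_j).$$
When $\mu_{v(i)}$ is struck out, the symbol $\mu_{v(j)}$ keeps its column if
$v(j)<v(i)$, and moves one column to the left otherwise. In both cases $\ell_{ij}$ is a
slack.

The $N$ functions $\ell_{ij}$ are affine coordinates, with origin $v_\mu$, on the space
of patterns with top row $\mu$. Indeed,
$y_{m,j}=\mu_{v(j)}+\sum_{i\le m}\sigma_{ij}\ell_{ij}$. Increasing $\ell_{ij}$ by $1$
adds $\sigma_{ij}$ to one entry in each of the rows $i,\ldots,j-1$, and so adds
$\beta_{ij}$ to the weight. Thus
\begin{equation}\label{e.expansion}
p(x)=p(v_\mu)+\sum_{i<j}\ell_{ij}(x)\,\beta_{ij}.
\end{equation}

Now take $\mu=\l$. The rows of $v_\l$ are strictly increasing, so no entry equals both
of its upper neighbors. Hence the $\ell_{ij}$ are the only slacks vanishing at $v_\l$,
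and near $v_\l$ the polytope coincides with the orthant $\{\ell_{ij}\ge0\}$. So $v_\l$
is a simple vertex, and under $p$ its edges point along the roots $\beta_{ij}$. By
\eqref{e.weight}, we have $(p(v_\l),\beta_{ij})=-|\l_{v(i)}-\l_{v(j)}|<0$. Together
with \eqref{e.expansion}, this also shows that no other point of $Q_\l$ has weight
$p(v_\l)$. This proves the properties stated in Section \ref{s.faces}.

\subsection{Faces $\G_\mu(v)$ and proof of Proposition \ref{p.distance}}
\label{ss.proof}
Let $E(v)$ be the set of all slacks that vanish identically on $\G(v,B)$. By the
description of $Q_\l$ near $v_\l$, these are the $\ell_{ij}$ for which $\beta_{ij}$ is
not a root of $B$. Their number is the codimension of $\G(v,B)$. For any weakly
increasing $\mu$, put
$$\G_\mu(v)=\{x\in Q_\mu:\ \ell(x)=0\mbox{ for all }\ell\in E(v)\}.$$
Then $\G_\l(v)=\G(v,B)$ and $v_\mu\in\G_\mu(v)$. Formula \eqref{e.expansion} gives
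\begin{equation}\label{e.cone}
p(x)-p(v_\mu)\in C_B\quad\mbox{for all }x\in\G_\mu(v).
\end{equation}

\begin{proof}[Proof of Proposition \ref{p.distance}]
Since $\G(u,B)$ is a facet of $\G(v,B)$, we have $E(u)=E(v)\sqcup\{\ell\}$ for a single
slack $\ell$, and $d(v_\l,\G(u,B))=\ell(v_\l)$. For every weakly increasing $\mu$, it
follows that
$$u_\mu\in\G_\mu(u)=\G_\mu(v)\cap\{\ell=0\}.$$
Hence $p(u_\mu)-p(v_\mu)\in C_B$ by \eqref{e.cone}. By (B), the cell $\Oc(u,B)$ lies in
the closure of $\Oc(v,B)$. Their dimensions differ by one, so the first precedes the
second. Write $u=v\circ(i\ j)$ and $\{v(i),v(j)\}=\{s,r\}$ with $s<r$. We claim that
\begin{equation}\label{e.zero}
\ell(v_\mu)=0\quad\Longleftrightarrow\quad\mu_r=\mu_s.
\end{equation}

If $\mu_r=\mu_s$, then $u_\mu$ and $v_\mu$ arise by striking out the same numbers in
the same order. So $v_\mu=u_\mu$, and $\ell(v_\mu)=0$. Conversely, if $\ell(v_\mu)=0$,
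then $v_\mu\in\G_\mu(u)$, and \eqref{e.cone} applied to $u$ gives
$p(v_\mu)-p(u_\mu)\in C_B$. The opposite vector also lies in $C_B$, so
$p(v_\mu)=p(u_\mu)$. By \eqref{e.weight}, this means that $\mu_r=\mu_s$.

For $\mu=\delta^k$, each of the numbers $\ell(v_\mu)$ and $\mu_r-\mu_s$ is a
nonnegative difference of two elements of $\{0,1\}$. By \eqref{e.zero}, they are equal.
Both are linear in $\mu$, and the $\delta^k$ form a basis, so
\begin{equation}\label{e.identity}
\ell(v_\mu)=\mu_r-\mu_s\quad\mbox{for all }\mu.
\end{equation}
At $\mu=\l$, this reads $d(v_\l,\G(u,B))=c(v,u)$.
\end{proof}

\subsection{Chevalley formula without admissibility}
Let $\Oc(u,B)$ precede $\Oc(v,B)$, and write $u=v\circ(i\ j)$ with $i<j$. Consider the
facets of $Q_\l$ that contain $u_\l$, do not contain $v_\l$, and are cut out by a slack
comparing rows $i-1$ and $i$. Let $d(v,u)$ be the sum of the integral distances from
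$v_\l$ to these facets. (In the language of \cite{K}, they correspond to the edges
ending in row $i+1$ of the diagram of $u_\l$ whose slopes differ from those for $v_\l$.
The rows there are numbered from $1$.)

\begin{thm}[{\cite[Theorem 5.5]{K}}]\label{t.general}
For every $v$ and $B$,
$$H_\l Z_v=\sum_u d(v,u)\,Z_u,$$
where $u$ runs over the permutations for which $\Oc(u,B)$ precedes $\Oc(v,B)$.
\end{thm}

\begin{proof}
As in \cite{K}, the distances telescope. The patterns $u_\l$ and $v_\l$ have the same
row $i-1$, say $z_1<\ldots<z_{n-i+1}$. Let $\{z_a,z_b\}=\{\l_{v(i)},\l_{v(j)}\}$ with
$a<b$. Row $i$ omits $z_a$ in one pattern and $z_b$ in the other. So these two rows
differ exactly in the columns $t=a,\ldots,b-1$, where one has $z_{t+1}$ and the other
has $z_t$.

Of the two slacks comparing $x_{i,t}$ with row $i-1$, exactly one vanishes at $u_\l$.
Its value at $v_\l$ is $z_{t+1}-z_t$ for $a\le t<b$, and $0$ for other $t$. Therefore
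$d(v,u)=z_b-z_a=c(v,u)$, and (C) applies.
\end{proof}

\begin{remark}\label{r.edge}
We can now recover \cite[Lemma 5.3]{K}, which was not needed above. Let $\G(u,B)$ be a
facet of $\G(v,B)$. By \eqref{e.identity}, the slack $\ell$ compares two places that
hold $\l_s$ and $\l_r$ in $v_\l$. The lower of these two entries equals its other upper
neighbor, so $\l_s$ and $\l_r$ stand side by side in some row. They remain side by side
down to row $i-1$, the last row containing both.

Hence $u_\l$ is obtained from $v_\l$ by replacing $\l_{v(j)}$ with $\l_{v(i)}$ in rows
$i,\ldots,j-1$. This changes only the coordinate $\ell_{ij}$, so the two vertices are
joined by an edge. In particular, $\{\ell=0\}$ is the only facet through $u_\l$ that
misses $v_\l$. For admissible faces, each sum $d(v,u)$ in Theorem \ref{t.general} thus
consists of the single term $d(v_\l,\G(u,B))$.
\end{remark}

\begin{thebibliography}{HLLL}

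\bibitem[BGG]{BGG} I.~N.~Bernstein, I.~M.~Gelfand, S.~I.~Gelfand,
{\em Schubert cells and cohomology of the spaces $G/P$},
Russian Math. Surveys {\bf 28} (1973), no.~3, 1--26.

\bibitem[D]{D} M.~Demazure,
{\em D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees},
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 7} (1974), 53--88.

\bibitem[F]{F} W.~Fulton, {\em Young tableaux}, Cambridge University Press, 1997.

\bibitem[HLLL]{HLLL} D.~Hwang, H.~Lee, J.-H.~Lee, C.~Li,
{\em $W$-translated Schubert divisors and transversal intersections},
arXiv:2106.08716.

\bibitem[KV]{KV} K.~Kaveh, E.~Villella,
{\em Cohomology ring of the flag variety vs Chow cohomology ring of the
Gelfand-Zetlin toric variety}, arXiv:1906.00154.

\bibitem[K]{K} V.~Kiritchenko, {\em Gelfand-Zetlin polytopes and flag varieties},
arXiv:0906.4866.

\bibitem[KST]{KST} V.~Kiritchenko, E.~Smirnov, V.~Timorin,
{\em Schubert calculus and Gelfand-Zetlin polytopes},
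Russian Math. Surveys {\bf 67} (2012), no.~4, 685--719.

\bibitem[Ko]{Ko} M.~Kogan,
{\em Schubert geometry of flag varieties and Gelfand-Cetlin theory},
Ph.D. thesis, Massachusetts Institute of Technology, 2000.

\bibitem[KM]{KM} M.~Kogan, E.~Miller,
{\em Toric degeneration of Schubert varieties and Gelfand-Tsetlin polytopes},
Adv. Math. {\bf 193} (2005), 1--17.

\bibitem[M]{M} I.~Makhlin, {\em Brion's theorem for Gelfand-Tsetlin polytopes},
arXiv:1409.7996.

\end{thebibliography}
\end{document}
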